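\documentclass[aps,onecolumn,amssymb,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{The Other Half of the Schwarzschild Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A regular bound state of two extremal D1-D5-P black holes is known to carry half of the Schwarzschild entropy. We prove that one half is the maximum for extremal constituents. In the static four-charge Ernst formalism, every configuration of extremal black holes obeys $S\leq 2\pi\cM^2$, whatever their number, positions and charges. We then go past this bound with regular, neutral bound states of two non-extremal black holes in type IIB supergravity. Their entropy is any fraction of the Schwarzschild entropy between one half and one, and their exterior tends to the Schwarzschild geometry as the fraction tends to one. Each of them is joined to the dilute-gas regime of the D1-D5 system by a path of regular solutions with constant entropy and quantized charges. If the number of states is conserved along this path, the left-movers account for the known half and the right-movers for the other.
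\end{abstract}

\maketitle

\section{Introduction}

String theory accounts for the entropy of supersymmetric black holes \cite{SV} and of black holes close to them \cite{near}. The Schwarzschild black hole is far from both. Heidmann \cite{Half} approached it by placing a Strominger-Vafa black hole and its anti-BPS partner at the poles of a Kaluza-Klein (KK) bubble. This bound state is regular and neutral. When its mass $\cM$ is much larger than the KK radius, its entropy is (in units $G_4=1$)
\begin{equation}
S=2\pi\cM^2=\tfrac12 S_\text{Schw}.\nonumber
\end{equation}
Its exterior, however, is the $\delta=2$ Zipoy-Voorhees metric and not Schwarzschild. Two questions were left open in \cite{Half}. Can more extremal centers supply the missing entropy? Can non-extremal sources give a regular bound state with a Schwarzschild exterior?

Configurations with many extremal centers were built in \cite{HM}, with entropies of the same order as the two-center value. Dulac and Heidmann \cite{DH} found chains of charged black holes that approach the Schwarzschild geometry. They carry about $0.35\,S_\text{Schw}$ when extremal and more otherwise, but they are held apart by singular struts. Extremal bound states with net charges were studied in \cite{AdS3}. We know of no earlier regular brane/antibrane bound state that exceeds one half, and of no proof that extremal ones cannot.

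In this article we address both questions. First, we prove that every static, axisymmetric configuration of extremal D1-D5-P-KKm centers in the Ernst formalism satisfies
\begin{equation}
S\leq 2\pi\cM^2 .\nonumber
\end{equation}
The number of centers and their charges are arbitrary, and both bubbles and struts are allowed. The state of \cite{Half} is therefore optimal, and the answer to the first question is no.

Second, we construct regular bound states of two non-extremal black holes. Their entropy and, in the macroscopic limit, their mass are
\begin{equation}
S=4\pi\sqrt{N_1N_5}\left(\sqrt{N_L}+\sqrt{N_R}\right),\qquad \cM^2=2\sqrt{N_1N_5N_L},\nonumber
\end{equation}
where $N_L-N_R=N_P$. The mass does not depend on $N_R$. The entropy thus runs from $\frac12S_\text{Schw}$ at $N_R=0$ to $S_\text{Schw}$ as $N_R/N_L\to1$, and the exterior becomes Schwarzschild in the same limit.

Both results are statements about classical supergravity. Reading $N_L$ and $N_R$ as oscillator levels requires an adiabatic assumption, which we state in Section \ref{sec:thermo}.

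\section{Ernst formalism in type IIB}

We use the static ansatz of \cite{Ernst} for type IIB on T$^4\times$S$^1_y\times$S$^1_\psi$. In the string frame,
\begin{align}
ds^2={}&\frac{1}{\sqrt{Z_1Z_5}}\left[-\frac{dt^2}{Z_P}+Z_P(dy-T_Pdt)^2\right]+\sqrt{\frac{Z_1}{Z_5}}\,ds^2_{\text{T}^4}\nonumber\\
&+\sqrt{Z_1Z_5}\left[\frac{(d\psi+H_0d\phi)^2}{Z_0}+Z_0\left(e^{\sum_I\nu_I}(d\rho^2+dz^2)+\rho^2d\phi^2\right)\right],\label{ansatz}\\
C_2={}&H_5\,d\phi\wedge d\psi-T_1\,dt\wedge dy,\qquad e^{2\Phi}=Z_1/Z_5 .\nonumber
\end{align}
The four sectors $I\in\{0,1,5,P\}$ decouple. In each of them $dH=\rho Z^2\star_2dT$, and we define
\begin{equation}
\tau=H+i\rho Z,\qquad f=Ze^{\nu},\qquad \Gamma=\ln(\rho f^2),\qquad \dd=\rho(\partial_\rho-i\partial_z).
\end{equation}
The field equations are
\begin{equation}
\Delta\tau=-i\,\frac{(\nabla\tau)^2}{\im\tau},\qquad \dd\Gamma=\frac{\dd\tau\,\dd\bar\tau}{(\im\tau)^2},\label{eom}
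\end{equation}
where $\Delta$ is the flat three-dimensional Laplacian. So $\tau$ is a harmonic map into the hyperbolic plane. We write $\|\nabla\tau\|=|\nabla\tau|/\im\tau$ for the hyperbolic norm of its gradient. A standard consequence of \eqref{eom} is
\begin{equation}
-(\partial_\rho^2+\partial_z^2)\Gamma=\|\nabla\tau\|^2 .\label{lap}
\end{equation}

At large distance $Z_I=1+M_I/r+\dots$, and the four-dimensional ADM mass is
\begin{equation}
\cM=\tfrac14\left(M_0+M_1+M_5+M_P\right).\label{mass}
\end{equation}
An axisymmetric surface has four-dimensional area $2\pi\int\rho\,(f_0f_1f_5f_P)^{1/2}\sqrt{d\rho^2+dz^2}$.

\section{Bound states of extremal black holes}

Consider centers $z_1<\dots<z_n$ on the axis, and set $\rho=r_j\sin\theta_j$ and $z-z_j=r_j\cos\theta_j$. The centers cut the axis into segments $k=0,\dots,n$, numbered from the bottom. We impose the usual boundary conditions in each sector:
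\begin{itemize}
\item On segment $k$, either $Z$ is finite and $H$ equals a constant $H_k$, or $Z\sim\rho^{-2}$. The second case describes a bubble, and we write $H_k=\infty$. The two outer segments are of the first kind, with $\nu=0$.
\item At a center where $H_{j-1}\neq H_j$ there is an extremal throat. The map $\tau$ approaches the geodesic from $H_{j-1}$ to $H_j$, with arclength $\ln\tan(\theta_j/2)+\text{const}$, and $f\simeq A_j/r_j$.
\item If $H_{j-1}=H_j$, the center is absent from that sector and $A_j=0$.
\end{itemize}
We call such a solution an \emph{extremal configuration}. We do not require the absence of conical singularities, so the class contains the bound states of \cite{Half,HM} and the extremal chains of \cite{DH}. The entropy is
\begin{equation}
S=\pi\sum_j\sqrt{A_{0,j}A_{1,j}A_{5,j}A_{P,j}} .\label{Sext}
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{In each sector of an extremal configuration, $\sum_jA_j^2\leq2M^2$. Consequently $S\leq2\pi\cM^2$.}
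\medskip

The second claim follows from the first by the H\"older and arithmetic-geometric mean inequalities:
\begin{equation}
S\leq\pi\prod_I\Big(\sum_jA_{I,j}^2\Big)^{1/4}\leq2\pi\sqrt{M_0M_1M_5M_P}\leq2\pi\cM^2 .\label{holder}
\end{equation}
The constant is sharp, because the solution of \cite{Half} approaches it. In the rest of this section we work in one sector and prove the first claim.

\subsection{Internal structure}

The solutions are the known multi-soliton metrics \cite{solitons,HM}. We need them in a form where $M$ and the $A_j$ depend on the positions only through a compact set of matrices.

Let $K$ be a real symmetric $n\times n$ matrix with $K^2=1$, let $u\in\mathbb{R}^n$, and set $\cZ=\mathrm{diag}(z_j)$ and $\theta=\mathrm{diag}(\theta_j)$. Suppose that
\begin{equation}
[\,\cZ+uu^T,\,K\,]=0 .\label{comm}
\end{equation}
With $\mathcal{N}=K\cos\frac\theta2-i\sin\frac\theta2$ and $D=\det\mathcal{N}$, define
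\begin{equation}
\tau=i\rho+2u^T\Big(K-i\tan\frac\theta2\Big)^{-1}u,\qquad
f=|D|^2Z=|D|^2+\sum_j\frac{|(\mathrm{adj}\,\mathcal{N}\,u)_j|^2}{r_j}.\label{sol}
\end{equation}
These fields are smooth for $\rho>0$. In Appendix \ref{app:eom} we check that they solve \eqref{eom}, and that
\begin{equation}
\rho\,\|\nabla\tau\|\leq1,\qquad |\dd\Gamma|\leq1 .\label{lip}
\end{equation}

Let $K_k$ and $u_{(k)}$ be the upper-left $k\times k$ block of $K$ and the first $k$ entries of $u$. Define
\begin{equation}
v_k=(\alpha_k,\beta_k)=\big(\det K_k,\;u_{(k)}^T\,\mathrm{adj}(K_k)\,u_{(k)}\big),\qquad v_0=(1,0).
\end{equation}
Let $p_k$ be the determinant of $K_k$ with its last column replaced by $u_{(k)}$. The Schur complement formula gives $\alpha_{k-1}\beta_k-\alpha_k\beta_{k-1}=p_k^2$.

The physical data can now be read from \eqref{sol}.
\begin{itemize}
\item On segment $k$, $\theta_j\to0$ for $j\leq k$ and $\theta_j\to\pi$ for $j>k$. Hence $H_k=2\beta_k/\alpha_k$.
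\item Near $z_j$, $\tau$ tends to a M\"obius function of $i\tan(\theta_j/2)$, which is the required throat. The $j$th term of the sum dominates $f$, and its numerator tends to $p_j^2$.
\item At infinity $\mathcal{N}^\dagger\mathcal{N}$ is the identity plus a traceless $O(1/r)$ term. Hence both $Z$ and $f$ equal $1+|u|^2/r+O(r^{-2})$.
\end{itemize}
We obtain
\begin{equation}
M=|u|^2,\qquad A_j=p_j^2 .\label{dict}
\end{equation}
The columns of $K$ are unit vectors, so Hadamard's inequality gives
\begin{equation}
A_j\leq M .\label{single}
\end{equation}

For a lower-triangular matrix $g$, the map $(K,u)\to(gKg^T,gu)$ multiplies $v_k$ by $d_k=(g_{11}\cdots g_{kk})^2$ and $A_k$ by $d_{k-1}d_k$, with $d_0=1$. It leaves the $H_k$ unchanged.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $K$ be a symmetric involution. Suppose that $\sum_{k=1}^{n-1}\ell_k\ln d_k-|gu|^2$ is stationary at $g=1$ among the $g$ for which $gKg^T$ is an involution. Then \eqref{comm} holds with $z_{k+1}-z_k=\ell_k$.}

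\smallskip\noindent\emph{Proof.} Let $X$ be symmetric and anticommute with $K$, so that $\mathrm{tr}X=0$. Choose $g$ lower triangular with $g^Tg=e^{sX}$. Then $g=Oe^{sX/2}$ with $O$ orthogonal, and $gKg^T=OKO^T$ is an involution. To first order, $\ln d_k=s\sum_{j\leq k}X_{jj}$. The first variation is therefore $-\mathrm{tr}[(\cZ+uu^T)X]$. It vanishes for all such $X$, which is equivalent to \eqref{comm}. $\square$
\medskip

Every extremal configuration has the form \eqref{sol}. To see this, drop the absent centers and choose the gauge in which $H$ vanishes on the bottom segment.

Pick vectors $v_k^\circ$ with the prescribed directions $H_k$, with $v_0^\circ=(1,0)$ and with consecutive determinants equal to one. They obey a recursion $v_k^\circ=c_kv_{k-1}^\circ-v^\circ_{k-2}$ for $k\geq2$, and we set $c_1=\alpha_1^\circ$. They are then realized by $u=(1,0,\dots,0)$ and the tridiagonal matrix with diagonal entries $c_k$ and off-diagonal entries $1$. This matrix is invertible because $H_n$ is finite. Some congruence turns it into an involution, and by QR decomposition this congruence can be taken lower triangular.

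Thus the set of pairs $(K,u)$ with $K^2=1$ and $v_k=d_kv_k^\circ$, $d_k>0$, is not empty. On this set, maximize $\sum_k(z_{k+1}-z_k)\ln d_k-|u|^2$. The maximum is attained, because $|\alpha_k|\leq1$ and $|\beta_k|\leq|u|^2$ imply $d_k\leq C(1+|u|^2)$. By Lemma 1 the maximizer satisfies \eqref{comm}, so \eqref{sol} is a solution with the given $z_j$ and $H_k$.

Finally, the hyperbolic distance between two solutions with the same $z_j$ and $H_k$ is bounded, subharmonic, and zero at infinity. The two solutions therefore coincide, as in \cite{Weinstein}.

\subsection{Entropy bound}

By \eqref{dict}, it suffices to bound
\begin{equation}
\mathcal{R}=\max\Big\{\sum_jp_j^4\;:\;K=K^T,\ K^2=1,\ |u|=1\Big\}.
\end{equation}
The maximum exists by compactness. Take a maximizer and set $m_j=A_j^2/\mathcal{R}$, so that $\sum_jm_j=1$.

The function $\frac12\ln\sum_jA_j^2-\ln|u|^2$ is stationary there. Under a triangular map that preserves $K^2=1$ we have $d_n=1$, and its first variation is
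\begin{equation}
\sum_{k=1}^{n-1}(m_k+m_{k+1})\,\delta\ln d_k-\delta|u|^2 .
\end{equation}
By Lemma 1, the maximizer defines a solution \eqref{sol} with $z_{k+1}-z_k=m_k+m_{k+1}$. After a translation, the intervals
\begin{equation}
I_j=[z_j-m_j,\;z_j+m_j]
\end{equation}
tile $[-1,1]$. Some $m_j$ may vanish and some centers may then coincide, which does not affect \eqref{sol}. For solutions in this special position, Appendix \ref{app:flux} proves the following estimate.

\medskip\noindent\textbf{Lemma 2.} \emph{Let a solution \eqref{sol} have $M=1$, and let the $I_j$ tile $[-1,1]$. Suppose that $m_j\leq\frac12$ for all $j$, and that $A_j>0$ whenever $m_j>0$. Then}
\begin{equation}
\sum_jm_j\ln\frac{A_j^2}{2m_j}\leq0 .
\end{equation}

Suppose that $\mathcal{R}>2$. By \eqref{single}, $m_j\leq1/\mathcal{R}<\frac12$, so Lemma 2 applies. It gives $\ln(\mathcal{R}/2)\leq0$, a contradiction. Hence $\mathcal{R}\leq2$, and the Theorem follows. $\square$

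\medskip
A sum over extremal configurations could therefore reach $S_\text{Schw}$ only if the number of distinct configurations were itself at least of order $e^{2\pi\cM^2}$.

\section{Neutral bound state of two non-extremal black holes}

We now give up extremality. In the sectors $I=1,5,P$ we take the Emparan-Teo dihole, Eqs.~(15)--(17) and (23) of \cite{ET}. Their functions are $f=Z_I^{-2}$ and $\gamma=2\nu_I$, and their parameters are $\kappa_+=\ell/2$, $\kappa_-=h/2$ and $m=M_I/2$, with
\begin{equation}
0<h<M_I<\ell .
\end{equation}
There are two horizons, $z_1\leq z\leq z_2$ and $z_3\leq z\leq z_4$, where $z_4=-z_1=\frac12(\ell+h)$ and $z_3=-z_2=\frac12(\ell-h)$. The fields are regular off the axis \cite{ET,DH}.

We need three results of \cite{ET}, namely their Eqs.~(32), (21) and (59). The horizons carry charges $\pm Q_I$, and $\nu_I$ is constant on the segment between them:
\begin{equation}
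Q_I=\frac12\sqrt{\frac{(M_I^2-h^2)(\ell+M_I)}{\ell-M_I}},\qquad e^{\nu_I}\big|_{z_2<z<z_3}=\frac{\ell^2-M_I^2}{\ell\sqrt{\ell^2-h^2}} .\label{ETdata}
\end{equation}
When four such sectors are combined, each horizon has entropy $S_+$, where
\begin{equation}
S_\pm=\pi\prod_I\sqrt{A_{I,\pm}},\qquad A_{I,\pm}^2=\frac{(M_I\pm h)^2(\ell+M_I)^2}{4\ell(\ell\pm h)} .\label{Spm}
\end{equation}
The quantity $S_-$ is defined by $h\to-h$ and will be useful below.

In \cite{ET} all four sectors have $M_I<\ell$, and there is a strut. We instead put the KK sector at the endpoint $M_0=\ell$. It then becomes the Weyl solution with $H_0=0$ and
\begin{equation}
Z_0^2=\frac{(r_1+r_3+\ell)(r_2+r_4+\ell)}{(r_1+r_3-\ell)(r_2+r_4-\ell)},\qquad
e^{\nu_0}=\prod_{j,k=1}^4\left[r_jr_k+(z-z_j)(z-z_k)+\rho^2\right]^{-\epsilon_j\epsilon_k/8},\label{Z0}
\end{equation}
where $\epsilon_j=(1,1,-1,-1)$. This replaces the strut by a bubble, following the mechanism of \cite{EH,Half}. Charged black holes on bubbles in five dimensions were constructed in \cite{KY}.

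\subsection{Internal structure}

On the two outer segments all $\nu_I$ vanish, so the $\phi$-circle shrinks smoothly. On the horizons $Z_I\sim\rho^{-1}$ and $e^{\nu_I}\sim\rho^{1/2}$ in every sector, and $T_P$ is constant. All circles in \eqref{ansatz} then stay finite, and $\partial_t+T_P\partial_y$ generates a non-degenerate horizon.

On the middle segment $Z_1$, $Z_5$ and $Z_P$ are finite, while \eqref{Z0} gives
\begin{equation}
Z_0^2\simeq\frac{16\,r_1r_2r_3r_4}{\rho^4},\qquad e^{\nu_0}\simeq\frac{\rho^2\,\ell\sqrt{\ell^2-h^2}}{4\,r_1r_2r_3r_4}.
\end{equation}
The $\psi$-circle shrinks there. With $\psi\sim\psi+2\pi R_\psi$, it does so smoothly if $R_\psi=\lim\rho Z_0e^{\frac12\sum_I\nu_I}$. Using \eqref{ETdata}, this condition is
\begin{equation}
R_\psi=\frac{2\sqrt{(\ell^2-M_1^2)(\ell^2-M_5^2)(\ell^2-M_P^2)}}{\ell\sqrt{\ell^2-h^2}} .\label{reg}
\end{equation}
The result is a regular, neutral pair of S$^3\times$S$^1\times$T$^4$ horizons joined by a bubble. For $h\to0$ and $M_1=M_5=M_P$, Eqs.~\eqref{Spm} and \eqref{reg} reduce to those of \cite{Half}.

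We normalize the charges as in \cite{Half}, where $G_4=g_s^2l_s^8/(8R_\psi R_yV_4)$:
\begin{equation}
N_1=\frac{2V_4R_\psi Q_1}{g_sl_s^6},\qquad N_5=\frac{2R_\psi Q_5}{g_sl_s^2},\qquad N_P=\frac{2V_4R_y^2R_\psi Q_P}{g_s^2l_s^8}.\label{charges}
\end{equation}
The second black hole carries the same numbers of antibranes and antimomentum.

\subsection{Thermodynamics}\label{sec:thermo}

The total entropy is $S=2S_+$, and both horizons have temperature $T_H=h/(2S)$.

In units $G_4=1$, Eq.~\eqref{charges} gives $N_1N_5N_P=R_\psi Q_1Q_5Q_P/8$. Inserting \eqref{ETdata} and \eqref{reg}, and comparing with \eqref{Spm}, we find
\begin{equation}
S_+S_-=4\pi^2N_1N_5N_P .\label{product}
\end{equation}
This is the product formula known for single black holes \cite{CL}. Here it holds because the bubble is regular.

Define rapidities by $\tanh\vartheta_I=h/M_I$, with $M_0=\ell$. Then \eqref{Spm} gives
\begin{equation}
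S_+/S_-=e^{\vartheta},\qquad \vartheta=\vartheta_1+\vartheta_5+\vartheta_P-\vartheta_0 .
\end{equation}
With $N_L=N_P\cosh^2\frac\vartheta2$ and $N_R=N_P\sinh^2\frac\vartheta2$, we obtain the exact relation
\begin{equation}
S=2\times2\pi\sqrt{N_1N_5}\left(\sqrt{N_L}+\sqrt{N_R}\right).\label{cardy}
\end{equation}

So far $N_L$ and $N_R$ are only a parametrization. To give them a meaning, fix $(N_1,N_5,N_P,\vartheta)$ and vary the moduli. The allowed rapidities form the convex set
\begin{equation}
\vartheta_1,\vartheta_5,\vartheta_P>\vartheta_0>0,\qquad \vartheta_1+\vartheta_5+\vartheta_P-\vartheta_0=\vartheta .\label{simplex}
\end{equation}
At each point, and for any overall scale $h$, Eq.~\eqref{reg} determines $R_\psi$ and Eq.~\eqref{charges} determines $g_s$, $V_4$ and $R_y$. Every point is thus a regular solution, and by \eqref{cardy} all of them have the same entropy.

The set \eqref{simplex} contains the corner $\vartheta_0\ll\vartheta_1,\vartheta_5\ll1$ with $\vartheta_P\simeq\vartheta$. There $h,M_P\ll M_1,M_5\ll\ell$. Each black hole is then a dilute-gas D1-D5 system, sitting in nearly flat space at one pole of a large bubble.

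In this corner $N_P=R_yQ_P/4$ and $Q_P\simeq h/(2\sinh\vartheta)$. The contribution of each black hole to the $P$-term of \eqref{mass}, and the temperature, become
\begin{equation}
\frac{M_P}{8}\simeq\frac{N_L+N_R}{R_y},\qquad T_H\simeq\frac{4\sqrt{N_LN_R}}{R_yS_+}.
\end{equation}
These are the energy and the temperature of the $c=6N_1N_5$ conformal field theory at levels $(N_L,N_R)$. Equation \eqref{cardy} is its Cardy entropy \cite{near}, counted once for the branes and once for the antibranes.

Every member of the family is therefore connected to a regime where its entropy is counted, through regular solutions of constant entropy. We \emph{assume} that the number of states is also constant along this path. This is the usual adiabatic argument \cite{adiabatic}, and supersymmetry does not protect it.

The left-moving part of \eqref{cardy} obeys the same bound as the extremal entropy. From \eqref{Spm},
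\begin{equation}
A_{I,+}^2+A_{I,-}^2=\frac{(\ell+M_I)^2}{2\ell}\left[2M_I-\ell+\frac{\ell(\ell-M_I)^2}{\ell^2-h^2}\right].
\end{equation}
For $I=0$ this equals $2M_0^2$. For the other sectors it increases with $h$, and at $h=M_I$ it equals $M_I^2(\ell+M_I)/\ell\leq2M_I^2$. The steps in \eqref{holder} then give $S_++S_-\leq2\pi\cM^2$, that is,
\begin{equation}
S\leq\frac12\left(1+\sqrt{N_R/N_L}\right)S_\text{Schw}.\label{hotbound}
\end{equation}
Within this family, a finite gain over one half requires a finite fraction of right-movers.

\subsection{Macroscopic limit}

Take $M_1=M_5=M_P=M$, fix $\eta=h/\ell\in(0,1)$, and let $\epsilon=(R_\psi/2\ell)^{2/3}\to0$. The regularity condition \eqref{reg} reads
\begin{equation}
1-M^2/\ell^2=(1-\eta^2)^{1/3}\,\epsilon .
\end{equation}
This is compatible with $M>h$ as soon as $R_\psi<2\ell(1-\eta^2)$. Up to relative corrections of order $\epsilon$, we get $\cM=\ell=M$, $\vartheta=2\vartheta_0$ and $S_\pm=\pi\cM^2(1\pm\eta)$. Hence $\eta=\sqrt{N_R/N_L}$, and
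\begin{equation}
S=\frac{1+\eta}{2}\,S_\text{Schw},\qquad T_H=\frac{2\eta}{1+\eta}\,T_\text{Schw},\qquad \cM^2=2\sqrt{N_1N_5N_L}.\label{macro}
\end{equation}
The bound \eqref{hotbound} is saturated for every $\eta$. The left-movers carry exactly $\frac12S_\text{Schw}$, and the right-movers carry $\frac\eta2S_\text{Schw}$. By choosing $\eta$ close to one and then $\epsilon$ small, we obtain regular brane/antibrane bound states whose entropy is as close to $S_\text{Schw}$ as we wish.

Eliminating $\eta$ with \eqref{product} gives the equation of state
\begin{equation}
\cM^2=\frac{S}{4\pi}+\frac{4\pi N_1N_5N_P}{S}.
\end{equation}
This is Christodoulou's mass formula for Kerr \cite{Chr}, with $J$ replaced by $2\sqrt{N_1N_5N_P}$, although the solution has no angular momentum. The state of \cite{Half} is its zero-temperature endpoint.

\subsection{Spacetime structure}

The Emparan-Teo fields depend continuously on $M_I$, and at $M_I=\ell$ they reduce to \eqref{Z0} with $T_I=0$. As $\epsilon\to0$, the fluxes therefore vanish on compact sets away from the segment $[z_1,z_4]$. The geometry there tends to T$^6$ times the four-dimensional vacuum Weyl metric with $g_{tt}=-Z_0^{-2}$.

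This metric is sourced by two overlapping Schwarzschild rods of length $\cM$, centered at $z=\pm\eta\cM/2$. Its quadrupole moment is
\begin{equation}
\cM\left(\frac{\cM^2}{12}+\frac{\eta^2\cM^2}{4}\right)-\frac{\cM^3}{3}=-\frac{1-\eta^2}{4}\,\cM^3 .
\end{equation}
At $\eta=0$ the rods coincide, and we recover the Zipoy-Voorhees exterior of \cite{Half}. As $\eta\to1$ they join end to end into one rod of length $2\cM$, which is the Schwarzschild metric. The entropy, the temperature and the exterior geometry thus reach their Schwarzschild values together.

\section{Outlook}

The Theorem covers static, axisymmetric solutions of the four-sector ansatz \eqref{ansatz}. It does not cover rotation, axions, bubbles along other circles, or centers placed off a common axis. The extremal Kerr black hole also has $S=2\pi\cM^2$, which suggests that the bound holds more widely. Equation \eqref{hotbound} similarly suggests that $\sum(S_++S_-)\leq S_\text{Schw}$ for any number of non-extremal horizons. We have proved neither extension.

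The microscopic side has two limitations. As $\eta\to1$ the constituents are far from extremality, so their counting rests on the adiabatic assumption and not on an index. Moreover, we have not studied stability, and an instability along the path \eqref{simplex} would limit how slowly it can be traversed. It would be valuable to explain, from the brane side, why the macroscopic mass \eqref{macro} depends on the left-movers alone.

\appendix

\section{Field equations}\label{app:eom}

Let $\lambda=\tan\frac\theta2$, $e=e^{i\theta}$, $c=\cot\theta$ and $s=\csc\theta$, all diagonal. Then $\lambda^{\pm1}=s\mp c$ and $\cZ=z-\rho c$. The entries of $\ln\lambda$ are harmonic, and $\dd\ln\lambda=e$. A dot denotes the bilinear product. With $G=(K-i\lambda)^{-1}$, define
\begin{equation}
U=1+2i\lambda^{1/2}G\lambda^{1/2},\qquad \xi=\sqrt{\frac{2}{\rho Z}}\;\lambda^{1/2}Gu,\qquad w=i\sqrt{\frac{2}{\rho Z}}\;\lambda^{1/2}GKu .
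\end{equation}
The matrix $U$ is the Cayley transform of the real symmetric matrix $\lambda^{-1/2}K\lambda^{-1/2}$. It is symmetric and unitary, with $U\bar\xi=\xi$ and $U\bar w=-w$. Taking the imaginary part of $\tau$ gives $|\xi|^2=1-1/Z$.

Set $a=Z^{-1}+\xi\cdot e\xi$ and $b=Z^{-1}+\xi\cdot\bar e\xi$, so that $|a|,|b|\leq1$. Differentiating \eqref{sol} with $dG=iG\,d\lambda\,G$ gives
\begin{gather}
\dd\tau=ia\,\im\tau,\qquad \bar\dd\tau=ib\,\im\tau,\qquad \rho^2\Delta\tau=i\left(Z^{-1}+\xi\cdot eU\bar e\xi\right)\im\tau,\nonumber\\
\dd\Gamma=a+\bar b-1+2\sum_je_j\left(\cos\theta_j-\re U_{jj}\right).\label{derivs}
\end{gather}
The equations \eqref{eom} are thus equivalent to
\begin{equation}
Z^{-1}+\xi\cdot eU\bar e\xi=ab,\qquad \dd\Gamma=a\bar b .\label{goal}
\end{equation}
The bounds \eqref{lip} follow from $\rho^2\|\nabla\tau\|^2=\frac12(|a|^2+|b|^2)$ and from the second equation.

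\emph{Algebraic identities.} The condition $K^2=1$ gives $GK=G(1+\lambda^2)G-i\lambda G$. It also gives
\begin{equation}
Uc+cU=UsU+s,\qquad w=Us\xi-c\xi,\qquad Uc\bar\xi=w+s\bar\xi .\label{inv}
\end{equation}
The second relation follows from the expression for $GK$, and the third from the second and $U\bar w=-w$.

Condition \eqref{comm} says that $\rho[c,K]=[uu^T,K]$. Multiplying by $G$ on both sides gives $Uc-cU=Z(\xi w^T-w\xi^T)$. Apply this to $\bar\xi$ and use \eqref{inv}. With $\mu=c\xi-s\bar\xi$, the result is
\begin{equation}
w=\frac{\mu}{Z}+\omega\,\xi,\qquad \omega=w\cdot\bar\xi=\mu\cdot\bar\xi .
\end{equation}
The number $\omega$ is imaginary, because $U\bar w=-w$. It follows that
\begin{equation}
Uc-cU=\xi\mu^T-\mu\xi^T,\qquad U\bar\mu=-\mu .\label{rank2}
\end{equation}

\emph{First equation.} Let $\zeta=\bar e\xi-b\bar\xi$. Using $c\bar e=s-i\bar e$ and $s\bar e=c-i$, we find
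\begin{equation}
\xi\cdot\zeta=\frac{b-1}{Z},\qquad \mu\cdot\zeta=(1-b)(\omega+i).
\end{equation}
Then \eqref{inv} and \eqref{rank2} give
\begin{align}
(c+i)U\zeta&=U\left[s\xi-b(c+i)\bar\xi\,\right]-(\mu\cdot\zeta)\xi+(\xi\cdot\zeta)\mu\nonumber\\
&=(1-b)\Big(w-\omega\xi-\frac{\mu}{Z}\Big)+(c-i)\xi-bs\bar\xi\;=\;s\zeta .
\end{align}
Hence $U\zeta=\bar e\zeta$. Contracting this with $e\xi$ gives the first equation in \eqref{goal}. Contracting it with $\bar\xi$ and conjugating gives
\begin{equation}
a\bar b=Z^{-1}+\sum_je_j^2|\xi_j|^2 .\label{hopf}
\end{equation}

\emph{Second equation.} Multiply the first relation in \eqref{inv} by $\bar U$ on the left and use \eqref{rank2}. This gives $sU+\bar Us=2c-\bar\xi\mu^T-\bar\mu\xi^T$, whose diagonal entries read
\begin{equation}
\cos\theta_j-\re U_{jj}=\cos\theta_j\,|\xi_j|^2-\re\xi_j^2 .
\end{equation}
Inserting this in \eqref{derivs} and using \eqref{hopf} gives $\dd\Gamma=a\bar b$.

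\section{Proof of Lemma 2}\label{app:flux}

We bound the harmonic-map energy from below with a test flux, in the manner of the length-area method \cite{Ahlfors}. Energy comparisons of a different kind were used for multi-black-hole mass inequalities in \cite{HKWX}. We write $f_*(z)=f(0,z)$, and we ignore tiles with $m_j=0$.

\emph{Step 1: boundary estimates.} Define
\begin{equation}
B_k=\ln\frac{|\alpha_k\tau-2\beta_k|^2}{\im\tau}.
\end{equation}
The functions $B_k$ and $\ln\im\tau$ have unit gradient on the hyperbolic plane. The imaginary part of $(\alpha_{j-1}\tau-2\beta_{j-1})(\alpha_j\bar\tau-2\beta_j)$ has modulus $2A_j\,\im\tau$, so
\begin{equation}
B_{j-1}+B_j\geq2\ln(2A_j).\label{horo}
\end{equation}

Near segment $k$, and up to a common constant phase, $D=\alpha_k+i\rho x+O(\rho^2)$ and $D\tau=2\beta_k+i\rho x'+O(\rho^2)$ with $x$ and $x'$ real. Since $\rho f=\im(D\tau\bar D)$, we have $f_*=\alpha_kx'-2\beta_kx$. Hence $B_k-\ln\rho\to\ln f_*$ on the segment. By \eqref{lip}, $B_k-\ln\rho$ does not increase with $\rho$. Therefore
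\begin{equation}
B_k(\rho,z)\leq\ln\left[\rho f_*(z)\right]\quad\text{above segment }k .\label{Bbound}
\end{equation}
The same bound holds for $\ln\im\tau$ above the outer segments, where $|D|\to1$.

Likewise $f$ does not increase with $\rho$, so $1\leq f\leq C(1+\sum_j1/r_j)$. In particular, $\ln f_*$ is locally integrable.

\emph{Step 2: the test flux.} The reference solution is the two-center one with $K=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $u=(1,0)$ and centers at $z=\mp\frac12$. It has $H=0$, $A_1=A_2=1$ and $m_1=m_2=\frac12$. Let $r_\pm$ be the distances to $z=\pm\frac12$, and set
\begin{equation}
\chi_0=r_--r_+-z .
\end{equation}
For the reference solution, $\rho\,\partial_\rho\ln\im\tau=-\partial_z\chi_0$ and $\rho\,\partial_z\ln\im\tau=\partial_\rho\chi_0$.

The function $\chi_0$ vanishes on $z=0$ and on the ellipse $r_++r_-=2$. Let $\mathcal{E}$ be the convex region inside this ellipse. Its slices at fixed $\rho$ are $|z|<\varpi(\rho)$, with $\varpi\leq1$. In the half $z>0$ of $\mathcal{E}$, $\chi_0$ is positive and strictly concave in $z$, with $|\partial_z\chi_0|\leq1$. On the axis it is the tent function of slopes $\pm1$ on $[0,1]$. Write the slices of its superlevel sets $\{\chi_0>q\}$ in this half as $z_l(\rho,q)<z<z_r(\rho,q)$.

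For $\sigma\in[0,1]$, define a Lipschitz function $\chi^\sigma\geq0$ by the superlevel intervals
\begin{equation}
(z_l^\sigma,z_r^\sigma)=(1-\sigma)(z_l,z_r)+\sigma(-z_r,-z_l).
\end{equation}
This is a continuous Steiner symmetrization \cite{Steiner}. The support of $\chi^\sigma$ has slices $[-\sigma\varpi,(1-\sigma)\varpi]$. It therefore lies in $\mathcal{E}$, and in the strip above $[-\sigma,1-\sigma]$. On the axis, $\chi^\sigma$ is the tent on that interval. Its energy above $\rho=\varepsilon$ is
\begin{equation}
W_\varepsilon[\chi^\sigma]=\int_{\rho>\varepsilon}\frac{|\nabla\chi^\sigma|^2}{\rho}\,d\rho\,dz
=\int_{\rho>\varepsilon}\frac{d\rho\,dq}{\rho}\left[\frac{1+(\partial_\rho z_l^\sigma)^2}{\partial_qz_l^\sigma}+\frac{1+(\partial_\rho z_r^\sigma)^2}{-\partial_qz_r^\sigma}\right].
\end{equation}
This is convex in $\sigma$, and it takes equal values at $\sigma=0$ and $\sigma=1$. So $W_\varepsilon[\chi^\sigma]\leq W_\varepsilon[\chi^0]=-\ln\varepsilon+\text{const}+o(1)$.

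Each tile $I_j$ has length $2m_j\leq1$, so it lies in some interval $[-\sigma,1-\sigma]$. A homothety of ratio $2m_j$, centered at a point of that interval, maps the interval onto $I_j$. Let $\chi_j$ be $\chi^\sigma$ transported by this homothety and multiplied by $2m_j$.

By convexity, the support of $\chi_j$ lies in $\mathcal{E}$. It also lies in the strip above $I_j$, so different supports do not overlap. Scaling gives $W_\varepsilon[\chi_j]\leq2m_jW_{\varepsilon/2m_j}[\chi^0]$, and hence
\begin{equation}
\sum_jW_\varepsilon[\chi_j]\leq2W_\varepsilon[\chi^0]+\sum_j2m_j\ln(2m_j)+o(1).\label{cells}
\end{equation}

\emph{Step 3: the comparison.} Define $(\chi,F)$ piecewise:
\begin{itemize}
\item $(\chi,F)=\big(\chi_j,\frac12(B_j-B_{j-1})\big)$ on the support of $\chi_j$;
\item $(\chi,F)=(\chi_0,\ln\im\tau)$ outside $\mathcal{E}$;
\item $(\chi,F)=(0,0)$ elsewhere.
\end{itemize}
On each piece $|\nabla F|\leq\|\nabla\tau\|$. On the domain $\rho>\varepsilon$, $r<L$ we therefore have
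\begin{equation}
0\leq\int\left[\rho\|\nabla\tau\|^2+2\left(\partial_\rho F\,\partial_z\chi-\partial_zF\,\partial_\rho\chi\right)+\frac{|\nabla\chi|^2}{\rho}\right]d\rho\,dz .\label{square}
\end{equation}
We send $\varepsilon\to0$ first and then $L\to\infty$.

By \eqref{lap}, Green's identity and Step 1, the first term equals
\begin{equation}
\int_{-L}^L\left(1-\ln\varepsilon-2\ln f_*\right)dz+(\text{term at }r=L)+o(1).
\end{equation}

The second term is a total derivative on each piece. The interfaces do not contribute, because $\chi$ vanishes on them. What remains is $-2\int_{\rho=\varepsilon}F\,\partial_z\chi\,dz$ and a term at $r=L$.

On $\rho=\varepsilon$ we may replace $\partial_z\chi$ by its axis value $\pm1$. Indeed, the difference is $O(\varepsilon)$ in $L^1$, and $F=O(\ln\varepsilon)$ by \eqref{lip}. The lower half of $I_j$ lies in segment $j-1$, and its upper half lies in segment $j$. So \eqref{horo} and \eqref{Bbound} give $F\,\partial_z\chi\geq\ln(2A_j)-\ln(\varepsilon f_*)$ on $I_j$, and $F\,\partial_z\chi\geq-\ln(\varepsilon f_*)$ for $|z|>1$. Because the $I_j$ tile $[-1,1]$, the second term is at most
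\begin{equation}
2\int_{-L}^L\ln(\varepsilon f_*)\,dz-4\sum_jm_j\ln(2A_j)+(\text{term at }r=L)+o(1).
\end{equation}

The integrals of $\ln f_*$ cancel between the first two terms. The terms at $r=L$ depend on the solution only through $M=1$, up to corrections that vanish as $L\to\infty$. Adding \eqref{cells}, we find
\begin{equation}
0\leq-2\sum_jm_j\ln\frac{A_j^2}{2m_j}+C(\varepsilon,L)+o(1),
\end{equation}
where $C(\varepsilon,L)$ does not depend on the solution.

For the reference solution, the integrand of \eqref{square} vanishes, each estimate above is an equality up to $o(1)$, and $A_j^2=2m_j$. Hence $C(\varepsilon,L)\to0$, which proves Lemma 2. $\square$

\end{document}
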